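\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}

\begin{document}

\title{Singular asymptotics and connection formulas for the fourth Painlev\'e equation and its higher order analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the connection problem for the generic real solutions of the Noumi-Yamada systems of type $A^{(1)}_{2g}$, for every $g\ge1$ and all real parameters. The case $g=1$ is the fourth Painlev\'e equation. Each solution determines two monic polynomials of degree $g$, linked by one bilinear identity. Their Verblunsky coefficients give the amplitudes and phases as $x\to+\infty$ and as $x\to-\infty$, and a coefficient of modulus greater than one produces infinitely many real poles. The proof applies the Deift-Zhou method to a $2\times2$ difference equation. For the fourth Painlev\'e equation the connection map is isogonal conjugation in a triangle. For positive parameters, the area of its set of pole-free initial data is $2/\pi$ times the volume of an ideal hyperbolic tetrahedron.
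\end{abstract}

\section{Introduction and statement of results}

Let $N=2g+1\ge3$. We consider the real solutions of the Noumi-Yamada system \cite{NY}
\begin{equation}\label{NY}
f_m'=f_m(f_{m+1}-f_{m+2}+\cdots-f_{m+2g})+\alpha_m,\quad m\in\mathbb Z/N\mathbb Z,\qquad \sum_m f_m=x,
\end{equation}
where the $\alpha_m$ are real and $\sum\alpha_m=1$. It is equivalent to the periodic dressing chain of \cite{VS,Ad}. For $N=3$, the function $q(t)=-\sqrt2f_0(\sqrt2t)$ solves the fourth Painlev\'e (PIV) equation
\[
q''=\frac{q'^2}{2q}+\frac32q^3+4tq^2+2(t^2+\alpha_1-\alpha_2)q-\frac{2\alpha_0^2}{q}.
\]

Clarkson and McLeod \cite{CM} and Bassom \emph{et al.} \cite{BCHM} asked how the solutions of PIV with $\alpha_0=0$ that decay at $+\infty$ behave at $-\infty$. These form a one-parameter family. Its and Kapaev \cite{IK} found the connection formulas for its oscillatory members. Xia, Xu and Zhao \cite{XXZ} did so for the singular members, which have infinitely many negative poles. Behind these works lies a general question.

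\subsection*{The connection problem}
For a general real solution of \eqref{NY}, find the behavior as $x\to\pm\infty$, express the parameters at one end through those at the other, and decide whether there are real poles.

\medskip
For $N=3$, asymptotics in terms of Stokes multipliers were obtained by Kitaev \cite{Ki}, Kapaev \cite{K1,K2} and Vereshchagin \cite{Ve}. Schiff and Twiton \cite{ST} classified the real solutions qualitatively, under an assumption on limit sets. For $\alpha_m>0$ they found numerically a single open region of pole-free solutions, whose area shrinks as one of the $\alpha_m$ decreases. For $N\ge5$ we know of no connection formulas. (For a different higher order system, the multicomponent PII equation, see \cite{Sin}.) This paper treats all odd $N$ at once.

Define $\lambda_m$ by $\lambda_{m+1}-\lambda_m=\alpha_m$ and $\lambda_0+\dots+\lambda_{N-1}=N/2$, and put
\[
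z_m=e^{2\pi i\lambda_m},\qquad \Pi(z)=\prod_{m=0}^{N-1}(z-z_m),\qquad\text{so that }\ \Pi(0)=1.
\]
For a polynomial $\Phi$ of degree $n$, let $\Phi^*(z)=z^n\overline{\Phi(1/\bar z)}$. We call a monic polynomial of degree $g$ \emph{admissible} if it equals $\Phi_g$ in a Szeg\H o recursion
\begin{equation}\label{Szego}
\Phi_0=1,\qquad \Phi_j=z\Phi_{j-1}-\bar a_j\Phi_{j-1}^*,\qquad |a_j|\ne1,\quad j=1,\dots,g.
\end{equation}
Running the recursion backwards determines the Verblunsky coefficients $a_j$, and shows that admissibility fails only within a proper real algebraic set. An admissible polynomial is coprime to $\Phi_g^*$. All its zeros lie in the open unit disc if and only if all $|a_j|<1$; see \cite{Si}.

\begin{thm}\label{thm1}
Every real solution of \eqref{NY} is meromorphic in $\mathbb C$. It determines two monic polynomials $P,Q$ of degree $g$, real analytic in the initial data, such that
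\begin{equation}\label{conn}
zP(z)Q(z)+P^*(z)Q^*(z)=\Pi(z).
\end{equation}
The symmetry $f_m(x)\mapsto-f_m(-x)$ interchanges $P$ and $Q$. Every admissible $P$ belongs to exactly one real solution, and $Q$ is then the unique solution of the real linear equation \eqref{conn}. Both polynomials are admissible for almost all initial data.
\end{thm}

The next theorem shows that \eqref{conn} is the connection formula. For $1\le j,l\le g$ put
\[
\gamma_j=\frac{\pi j}N,\qquad s_j=\tan\gamma_j,\qquad c_j=\frac2Ns_j^2\sin2\gamma_j,\qquad K_{jl}=\frac{|s_j-s_l|}{s_j+s_l}.
\]
Given the coefficients $a_j$, let $J=\{j:|a_j|>1\}$, $\nu_j=-\frac1{2\pi}\ln\big|1-|a_j|^2\big|$, and
\begin{equation}\label{phase}
\vartheta_j=\frac{s_jx^2}{2N}-\nu_j\ln(c_jx^2)+2\sum_{l\ne j}\nu_l\ln K_{jl}+\arg(-a_j)+
\begin{cases}\arg\Gamma(1+i\nu_j)-\frac\pi4,&j\notin J,\\ \arg\Gamma(\frac12+i\nu_j),&j\in J.\end{cases}
\end{equation}
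With $b_j=\sqrt{\nu_j/c_j}\,/x$ for $j\notin J$, define the real trigonometric sums
\begin{equation}\label{T}
T_m=\sum_n\ \prod_{j=1}^g e^{in_j(\vartheta_j+2m\gamma_j)}\prod_{j\notin J}b_j^{|n_j|}\prod_{j<l}K_{jl}^{2n_jn_l}.
\end{equation}
Here $n_j=\pm\frac12$ for $j\in J$. For $j\notin J$ we take $n_j\in\{0,\pm1\}$, with at most one of these nonzero.

\begin{thm}\label{thm2}
Let $P$ be admissible, with coefficients $a_j$. As $x\to+\infty$,
\begin{equation}\label{main}
f_m(x)=\frac xN+\frac xN\sum_{j=1}^gs_j\frac{\partial}{\partial\vartheta_j}\ln\frac{T_m}{T_{m+2}}+O\left(\frac1x\right),
\end{equation}
uniformly for $x$ such that $|T_m|$ and $|T_{m+2}|$ exceed a fixed positive number. In particular, if $J=\emptyset$, then
\begin{equation}\label{osc}
f_m(x)=\frac xN+\sum_{j=1}^g\sqrt{\frac{8\nu_j\sin2\gamma_j}N}\,\cos\big(\vartheta_j+2(m+1)\gamma_j\big)+O\left(\frac1x\right).
\end{equation}
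If $Q$ is admissible, the same formulas with the coefficients of $Q$ hold for $-f_m(-x)$.
\end{thm}

\begin{corollary}\label{cor1}
Let $P$ be admissible. If all zeros of $P$ lie in the unit disc, the solution has finitely many positive poles. Otherwise there is a constant $C$ such that $(x,x+C/x)$ contains a pole for every large $x$. The same holds for $Q$ and the negative axis.
\end{corollary}

\begin{rem}\label{remV}
Let $a_j^+$ and $a_j^-$ be the coefficients of $P$ and $Q$. Multiply the transfer matrices of \eqref{Szego} from both ends. Then \eqref{conn} says that the Szeg\H o recursion with coefficients
\[
a_1^+,\dots,a_g^+,\ \overline{a_g^-},\dots,\overline{a_1^-},\ -1
\]
ends in $\Pi$. So the data at the two ends of the real line are the two halves of one Verblunsky sequence, whose spectrum is $\{z_m\}$.
\end{rem}

For PIV the answer is a piece of triangle geometry.

\begin{corollary}\label{cor2}
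Let $N=3$, $P=z-p_+$ and $Q=z-p_-$. For $|p_+|\ne1$, as $x\to+\infty$,
\[
f_m(x)=\frac x3+O\left(\frac1x\right)+
\begin{cases}2\cdot3^{-1/4}\sqrt{\nu_1}\,\cos\big(\vartheta_1+\frac{2\pi(m+1)}3\big),&|p_+|<1,\\[1mm]
x\big/\big(2\cos\big(\vartheta_1+\frac{2\pi(m+1)}3\big)-1\big),&|p_+|>1,\end{cases}
\]
with $a_1=\bar p_+$, and with the denominator bounded away from zero in the second case. If the $z_m$ are distinct, then $p_-$ is the isogonal conjugate of $p_+$ in the triangle $z_0z_1z_2$. The solution is then oscillatory at $-\infty$ if the product of the normalized barycentric coordinates of $p_+$ is positive, and singular there if it is negative.
\end{corollary}

For $\alpha_0=0$, $\alpha_1=\frac12-\alpha$ and $p_-=\rho z_0$ with $|\rho|>1$, the formula at $-\infty$ reduces to that of \cite[Theorem 1.1]{XXZ}, with the $\alpha$ and $\rho$ used there.

Our last result measures the set of pole-free solutions.

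\begin{thm}\label{thm3}
Let all $\alpha_m>0$. A solution with admissible $P$ and $Q$ has no real poles if and only if all zeros of $PQ$ lie in the unit disc. Let $\mathcal P$ be the set of $(a_1,\dots,a_g)$ for which this happens. At any real $x_0$, the initial data $(f_1,\dots,f_{2g})$ of the pole-free solutions have Lebesgue measure
\begin{equation}\label{vol}
\frac1{\pi^g}\int_{\mathcal P}\prod_{j=1}^g\frac{d^2a_j}{1-|a_j|^2}.
\end{equation}
For $N=3$, the condition is that $p_+$ lies inside the triangle $z_0z_1z_2$, and the measure equals
\begin{equation}\label{Lob}
\frac2\pi\big(\mathrm L(\pi\alpha_0)+\mathrm L(\pi\alpha_1)+\mathrm L(\pi\alpha_2)\big),\qquad \mathrm L(t)=-\int_0^t\ln|2\sin u|\,du.
\end{equation}
\end{thm}

We do not obtain the asymptotics at an end where the polynomial is not admissible. For $N=3$ this happens only when $p_\pm$ is one of the $z_m$; for the separatrix solutions of PIV see \cite{K2}. For $N=3$ the asymptotic formulas themselves are known in other coordinates, and the new statements are the geometric form of the connection and \eqref{Lob}.

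We replace the usual $N\times N$ Lax pair by the $2\times2$ pair of \cite{VS,Ad}, in which the spectral parameter is shifted. Its monodromy is a connection matrix in the sense of Birkhoff \cite{Bi}; see also \cite{Kr}. The Szeg\H o recursion factors this matrix into $g$ pieces, one for each stationary point of the Deift-Zhou analysis \cite{DZ}. The idea of treating singular modes by adding poles to the parametrix comes from \cite{BI,XXZ}. For $g=1$, the identity \eqref{conn} also appears in the geometry of Blaschke products and ellipses \cite{DGM}.

Section \ref{RHP} sets up the Riemann-Hilbert (RH) problem, and Section \ref{DZ} carries out its steepest descent analysis. The results above are proved in Section \ref{proofs}. The Appendix contains the two local models.

\section{Riemann-Hilbert problem for the Noumi-Yamada system}\label{RHP}

Put $w_m=\frac12(f_m-f_{m+1}+\dots+f_{m+2g})$. Then $f_m=w_m+w_{m+1}$, $\sum w_m=x/2$, and \eqref{NY} reads
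\begin{equation}\label{chain}
(w_m+w_{m+1})'=w_{m+1}^2-w_m^2+\alpha_m.
\end{equation}
Let $A_m=\partial+w_m$, $A_m^\dagger=-\partial+w_m$ and $L_m=A_m^\dagger A_m+\lambda_m=-\partial^2+u_m$. Then \eqref{chain} says that $L_{m+1}=A_mA_m^\dagger+\lambda_m$. Also $L_{m+N}=L_m+1$. Hence $A=A_{N-1}\cdots A_0$ maps solutions of $L_0y=\lambda y$ to solutions with $\lambda-1$, and $A^\dagger=A_0^\dagger\cdots A_{N-1}^\dagger$ maps them back. On $(y,y')^T$ both act by matrices that are polynomial in $\lambda$, with determinant $\prod(\lambda-\lambda_m)$.

We write $z^a=e^{2\pi ia\lambda}$, $\mu=\sqrt{-\lambda}$, and $W$ for the Wronskian in $x$. With products over $0\le m<N$, let
\[
\Gamma_L=(2\pi)^{-N/2}\prod\Gamma(\lambda_m-\lambda),\qquad \Gamma_R=(2\pi)^{-N/2}\prod\Gamma(\lambda+1-\lambda_m).
\]
The reflection formula and Stirling's formula give
\begin{equation}\label{Gamma}
\frac1{\Gamma_L\Gamma_R}=z^{-N/2}\Pi(z),\qquad \Gamma_R=e^{N(\lambda\ln\lambda-\lambda)}(1+O(\lambda^{-1})),
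\end{equation}
and the same expansion for $\Gamma_L$ with $\lambda$ replaced by $-\lambda$. These expansions fix the branches of $\Gamma_{L}^{1/2}$ and $\Gamma_{R}^{1/2}$.

\subsection{Canonical solutions and the connection matrix}

\begin{lem}\label{lemcan}
Near any point $x$ at which $f$ is holomorphic, there are a function $H$ with $H'=-u_0/2$ and solutions $\psi^\pm,\phi^\pm$ of $L_0y=\lambda y$, entire in $\lambda$, such that
\begin{equation}\label{diff}
A^\dagger\psi^\pm(\lambda-1)=\pm\psi^\pm(\lambda),\qquad A\phi^\pm(\lambda)=(\pm i)^N\phi^\pm(\lambda-1).
\end{equation}
As $\lambda\to\infty$ in any left half-plane and in any right half-plane, respectively,
\begin{equation}\label{asy}
\begin{aligned}
\psi^\pm&=\Gamma_L^{-1/2}\mu^{-1/2}e^{\mp\mu x}\big(1\pm H/\mu+O(\lambda^{-1})\big),\\
\phi^\pm&=\Gamma_R^{-1/2}\lambda^{-1/4}e^{\pm ix\sqrt\lambda}\big(1\pm iH/\sqrt\lambda+O(\lambda^{-1})\big),
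\end{aligned}
\end{equation}
and these expansions can be differentiated in $x$. The solutions are unique, and holomorphic in the initial data.
\end{lem}

\begin{proof}
Take a formal WKB solution $y(\mu)=e^{-\mu x}(1+H/\mu+\cdots)$ with $W(y(\mu),y(-\mu))=2\mu$. It is unique up to a factor $e^{b(\mu)}$, where $b$ is an odd series in $1/\mu$ independent of $x$. With $\mu_1=\sqrt{\mu^2+1}$ we have
\[
A^\dagger\mu_1^{-1/2}y(\mu_1)=c(\mu)\,\mu^{-1/2}y(\mu),\qquad c(\mu)c(-\mu)=\prod(\lambda-\lambda_m).
\]
Thus $c$ is $\prod(\lambda_m-\lambda)^{1/2}$ times the exponential of an odd series. The $\mu^{-1}$ coefficient of that series is $\sum w_m-x/2=0$. So the series has the form $b(\mu)-b(\mu_1)$, and a unique choice of $b$ removes it. Evaluating $y$ at $\pm\mu$ and at $\mp i\sqrt\lambda$ gives formal solutions of \eqref{diff} of the form \eqref{asy}.

We construct $\psi^+$; the other three are obtained in the same way. Let $Y^\pm$ be the vectors $(y,y')^T$ formed from high truncations of the two formal solutions on the left. Seek $(\psi^+,\partial_x\psi^+)^T=\xi Y^++vY^-$ with $v=\eta e^{-2\mu x}$. The first equation in \eqref{diff} becomes
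\[
\xi(\lambda)-\xi(\lambda-1)=h_1(\lambda),\qquad v(\lambda)+v(\lambda-1)=h_2(\lambda).
\]
Here $h_1$ and $e^{2\mu x}h_2$ are linear in $\xi(\lambda-1)$ and $\eta(\lambda-1)$, with coefficients $O(\lambda^{-M})$, and $M$ is as large as we wish. The equations are satisfied if
\[
\xi(\lambda)=1+\sum_{n\ge0}h_1(\lambda-n),\qquad
v(\lambda)=h_2(\lambda)-\int_{\mathbb R}\frac{h_2(\lambda-\frac12+it)}{2\cosh\pi t}\,dt,
\]
by the residue theorem. For large $R$ this is a contraction on bounded holomorphic pairs $(\xi,\eta)$ in $\Re\lambda\le-R$, because $e^{2\mu x}$ changes by a factor at most $Ce^{|t|}$ along the path of integration. We get $\xi-1,\eta=O(\lambda^{1-M})$, holomorphically in $x$ and in the data. The difference equation continues the solution to an entire function.

Now take any holomorphic solution of the same difference equation that is $O(\Gamma_L^{-1/2}e^{C|\mu|})$. Its coefficients in the basis $\psi^+,\psi^-$ are periodic and antiperiodic, and are $O(e^{C'|\mu|})$ in a vertical strip. So the first is constant and the second is zero. This proves uniqueness. It also applies to the defect of our vector in the first order system for $L_0y=\lambda y$. That defect is of lower order than $\psi^+$, so it vanishes.
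\end{proof}

By \eqref{diff}, the functions $\Gamma_LW(\psi^+,\psi^-)$ and $\Gamma_RW(\phi^+,\phi^-)$ are periodic. By \eqref{asy} they equal $2$ and $-2i$. Define $S$ by
\begin{equation}\label{S}
(\psi^+,\psi^-)=e^{\pi i/4}z^{-N/4}\,\Gamma_R\,(\phi^+,\phi^-)\,S.
\end{equation}
Cramer's rule shows that $S$ is entire and independent of $x$, and \eqref{Gamma} gives $\det S=\Pi(z)$. By \eqref{diff}, the diagonal entries of $S$ are periodic and the other two are antiperiodic.

Compare the two expansions \eqref{asy} in a vertical strip. As $\Im\lambda\to+\infty$, we have $S=O(e^{C|\mu|})$ and the diagonal entries tend to $1$. As $\Im\lambda\to-\infty$, we have $z^{-N/2}S=O(e^{C|\mu|})$ and its off-diagonal entries tend to $-i$. For a real solution, $\psi^\pm$ are real and $\phi^-=\overline{\phi^+}$ when $x$ and $\lambda$ are real. Therefore
\begin{equation}\label{Sform}
S=\begin{pmatrix}P^*(z)&-iz^{1/2}Q(z)\\-iz^{1/2}P(z)&Q^*(z)\end{pmatrix}
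\end{equation}
with $P,Q$ monic of degree $g$, and $\det S=\Pi$ is \eqref{conn}. The reflection $f(x)\mapsto-f(-x)$ interchanges $\psi^+$ with $\psi^-$ and $\phi^+$ with $\phi^-$, hence $P$ with $Q$.

The shifted solution $(f_{n+m})_n$ has the operator $L_m-m/N$. Write $H_m$ for its function $H$, and $\psi_m^\pm,\phi_m^\pm$ for its canonical solutions evaluated at $\lambda-m/N$. The uniqueness argument above gives
\begin{equation}\label{darboux}
A_0^\dagger\psi_1^\pm=\pm\psi_0^\pm,\qquad A_0^\dagger\phi_1^\pm=\mp i(\lambda-\lambda_0)\phi_0^\pm,
\end{equation}
and likewise for every $m$. Comparison with \eqref{asy} yields
\begin{equation}\label{wH}
w_m=\frac x{2N}+H_m-H_{m+1},\qquad f_m=\frac xN+H_m-H_{m+2}.
\end{equation}
By \eqref{S} and \eqref{darboux}, the shift replaces $P^*(z)$ and $Q^*(z)$ by $P^*(e^{2\pi im/N}z)$ and $Q^*(e^{2\pi im/N}z)$. In terms of the coefficients,
\begin{equation}\label{shift}
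a_j\mapsto e^{2im\gamma_j}a_j.
\end{equation}

\subsection*{RH problem for $(\psi,\phi)$}
Let $C_L,C_R$ be entire matrices, independent of $x$, with $C_L=e^{\pi i/4}z^{-N/4}\Gamma_RC_RS$ and $\det C_L=2/\Gamma_L$. Let $c\in\{0,1\}$. We look for four functions $\psi^\pm,\phi^\pm$ of $\lambda$ with the following properties.
\begin{description}
\item{(1)} $(\psi^+,\psi^-)=yC_L$ and $(\phi^+,\phi^-)=yC_R$ for an entire row vector $y(\lambda)$.
\item{(2)} The expansions \eqref{asy} hold for some $H$, with the leading term $1$ replaced by $c$.
\end{description}
The problem with $c=0$ is called homogeneous.

To put this in standard form, let $\mathcal N_L$ and $\mathcal N_R$ be the Wronskian matrices of $\mu^{-1/2}e^{\mp\mu x}$ and of $\lambda^{-1/4}e^{\pm ix\sqrt\lambda}$. Fix a large $r$. Put $R=y$ for $|\lambda|<r$. For $|\lambda|>r$ put
\[
R=yC_L\Gamma_L^{1/2}\mathcal N_L^{-1}\quad(\Re\lambda<0),\qquad R=yC_R\Gamma_R^{1/2}\mathcal N_R^{-1}\quad(\Re\lambda>0).
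\]
Then $R(\infty)=(c,0)$ and $H=\lim\lambda R_2$. The jump matrices on the circle and on the two vertical rays are unimodular, consistent at the junctions, and entire in $x$. On the rays they tend to $I$ exponentially, by \eqref{Gamma} and \eqref{Sform}.

The analytic Fredholm theorem for RH problems (\cite{Zh}, \cite[Chapter 3]{FIKN}) therefore applies. The homogeneous problem has a finite dimensional solution space. The matrix problem normalized to $I$ is solvable exactly when this space is zero. If it is solvable for one $x$, its solution is meromorphic in $x\in\mathbb C$, and holomorphic wherever the homogeneous problem has only the zero solution.

Given a local solution of \eqref{NY}, take for $C_L$ and $C_R$ the Wronskian matrices of $\psi^\pm$ and $\phi^\pm$ at one point $x_0$. Near $x_0$ the matrix problem is solved by the rows $y$ and $y'+Hy$. Hence $H$ is meromorphic in $\mathbb C$, and so are all solutions of $L_0y=\lambda y$ for $|\lambda|<r$. The same holds for every shift. By \eqref{wH}, $f$ is meromorphic. Since $\exp(-\int w_m)$ solves $L_my=\lambda_my$, \emph{the residues of $w_m$ are integers}.

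\subsection{Factorization of the connection matrix}

Let $P$ be any admissible polynomial. The real linear map $U\mapsto zPU+P^*z^g\overline{U(1/\bar z)}$ takes polynomials of degree less than $g$ to polynomials that satisfy the symmetry $\Pi^*=\Pi$ of degree $N$ and vanish at $0$. Both spaces have real dimension $2g$. The map is injective because $zP$ and $P^*$ are coprime. So \eqref{conn} determines $Q$.

Put $\rho_j=1-|a_j|^2$ and $D_j=\prod_{l>j}\rho_l$. For entire functions satisfying \eqref{S}, define $\chi^\pm=e^{\pm\pi i/4}z^{\mp N/4}\phi^\pm$ and
\begin{equation}\label{M}
\begin{pmatrix}\chi_j^+\\\chi_j^-\end{pmatrix}=M_{j+1}\cdots M_g\begin{pmatrix}\chi^+\\\chi^-\end{pmatrix},\qquad
M_j=\begin{pmatrix}1&-\bar a_jz^{-j}\\-a_jz^j&1\end{pmatrix}.
\end{equation}
The recursion \eqref{Szego} turns the first column of \eqref{S} into
\begin{equation}\label{psij}
\psi^+=\Gamma_R\big(\Phi_j^*\chi_j^++z^{-j}\Phi_j\chi_j^-\big),\qquad 0\le j\le g.
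\end{equation}
We shall use three companions of $\psi^+$:
\[
\eta_0=\frac{i(\chi_0^--\chi_0^+)}{2D_0},\qquad \eta_+=\frac{i\chi^-}{P^*},\qquad \eta_-=\frac{-i\chi^+}{z^{-g}P}.
\]
For the canonical solutions, each has Wronskian $2$ with $\psi^+$. From \eqref{S} and \eqref{conn},
\begin{equation}\label{eta}
\Gamma_L\psi^-=\eta_+-iz^{1/2}\frac Q{P^*}\Gamma_L\psi^+=\eta_0+\ell\,\Gamma_L\psi^+,
\end{equation}
where $\ell$ is a Laurent polynomial in $z^{1/2}$.

Since $\chi_0^\pm=\psi^+/(2\Gamma_R)\pm iD_0\eta_0$, all four functions are combinations of $\psi^+$ and $\eta_0$ with entire coefficients. Taking $y=(\psi^+,\eta_0/2)$ defines $C_L$ and $C_R$. Thus, for admissible $P$, condition (1) just says that $\psi^\pm,\phi^\pm$ are entire and satisfy \eqref{S}. In particular, the RH problem depends only on $P$ and the $\lambda_m$.

\section{Nonlinear steepest descent analysis}\label{DZ}

Let $P$ be admissible, let $x$ be large and positive, and let $(\psi,\phi)$ solve the RH problem with $c=0$ or $c=1$. We combine the four functions into one scalar function with small jumps. The constants in the estimates are uniform for $(a_j)$ in compact subsets of $\{|a_j|\ne1\}$.

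\subsection{Normalization and deformation of the contours}

Set
\[
\lambda=\frac{x^2\zeta}{4N^2},\qquad \zeta=1+s^2,\qquad k=\frac{xs}{2N},\qquad \theta=\frac{xk}2-N\lambda\arctan s.
\]
Then $d\theta/d\lambda=-N\arctan s$. So $\theta+\pi j\lambda$ is stationary at $\zeta_j=1+s_j^2$, and $\zeta_0=1$ is a turning point. For fixed $x$,
\begin{equation}\label{thetainf}
\theta=-\frac{\pi N\lambda}2+x\sqrt\lambda-\frac{x^3}{24N^2\sqrt\lambda}+O(\lambda^{-3/2}),\qquad s\to+\infty.
\end{equation}
The function
\[
E=e^{i\theta}e^{N(\lambda\ln\lambda-\lambda)/2}=\exp\Big(N\lambda\ln\Big(\frac x{2N}-ik\Big)-\frac{N\lambda}2+\frac{ixk}2\Big)
\]
is holomorphic for $\Im s>0$. It equals $\Gamma_L^{-1/2}e^{-\mu x}(1+O(\mu^{-1}))$ as $\lambda\to\infty$ on the left.

Fix a small $\varepsilon>0$ and divide the $\zeta$-plane into the following regions:
\begin{itemize}
\item the squares $B_j$ with center $\zeta_j$ and side $2\varepsilon$, for $0\le j\le g$;
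\item the rectangles $Z_j=\{\zeta_j+\varepsilon<\Re\zeta<\zeta_{j+1}-\varepsilon,\ |\Im\zeta|<\varepsilon\}$, for $0\le j<g$;
\item the half-plane $Z_g=\{\Re\zeta>\zeta_g+\varepsilon\}$;
\item the half-strip $\Omega_0=\{\Re\zeta<1-\varepsilon,\ |\Im\zeta|<\varepsilon\}$;
\item the quadrants $\Omega_\pm=\{\Re\zeta<\zeta_g+\varepsilon,\ \pm\Im\zeta>\varepsilon\}$.
\end{itemize}
Let $\Sigma$ be the preimage of their boundaries in the $s$-plane. We give the estimates for $\Im\zeta>0$. Those for $\Im\zeta<0$ follow by complex conjugation, which interchanges the signs $\pm$.

\begin{lem}\label{lemsign}
Put $\zeta_{g+1}=\infty$. For small $\varepsilon$ there is $c_0>0$ such that, on $\partial\Omega_+$,
\begin{align*}
|z^{-j}e^{-2i\theta}|&\le e^{-c_0x^2\Im\zeta}&&\text{if }\Re\zeta\ge\zeta_j+\varepsilon,\quad 0\le j\le g,\\
|z^{j}e^{2i\theta}|&\le e^{-c_0x^2}&&\text{if }\Im\zeta=\varepsilon,\ \ 1-\varepsilon\le\Re\zeta\le\zeta_j-\varepsilon,\quad1\le j\le g+1,\\
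|e^{2i\theta}|&\le e^{-c_0x^2(1+|s|)}&&\text{if }\Re\zeta\le1-\varepsilon.
\end{align*}
\end{lem}

\begin{proof}
The derivative of $\Im(\theta+\pi j\lambda)$ with respect to $\Im\lambda$ is $N(\gamma_j-\Re\arctan s)$, and $\theta$ is real for $\zeta\ge1$. From $\cos\arctan s=\zeta^{-1/2}$ we get $\Re\arctan s\ge\arccos|\zeta|^{-1/2}$ for $|\zeta|\ge1$. This gives the first bound.

For real $\zeta<1$ write $s=iv$. Then
\[
\Im\theta=\frac{x^2}{4N}\Big(v-\frac{1-v^2}2\ln\Big|\frac{1+v}{1-v}\Big|\Big),
\]
which is positive and grows linearly in $v$. On the vertical segments below the points in the second bound we have $\Re\arctan s<\gamma_j$, by Taylor expansion at $\zeta_j$ and continuity elsewhere. This gives the second bound. The third follows from the formula for $\Im\theta$ when $\zeta$ is away from $1$, and from $\theta=-\frac{x^2}{6N}s^3(1+O(s^2))$ when $\zeta$ is near $1$.
\end{proof}

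\subsection{Global parametrix}

Let $\hat\nu_j=\nu_j$ for $j\notin J$ and $\hat\nu_j=\nu_j-\frac i2$ for $j\in J$. Then $e^{-2\pi\hat\nu_j}=\rho_j$. For $\Im s>0$ define the Szeg\H o function
\[
\delta(s)=\prod_{j=1}^g\left(\frac{s-s_j}{s+s_j}\right)^{i\hat\nu_j},\qquad\delta(\infty)=1.
\]
Put $s_0=0$ and $s_{g+1}=\infty$. On $(s_j,s_{j+1})$ the boundary values satisfy $\delta(s)\delta(-s)=D_j$. Let $\delta_j$ be the continuation of $\delta$ through this interval, and let $X_j^\pm=\Gamma_R^{1/2}\chi_j^\pm$.

Outside the squares we define $F$ as follows. For $\zeta\in\Omega_\bullet$, where $\bullet\in\{0,+,-\}$, and $\Im s>0$,
\begin{equation}\label{F1}
F(s)=(-ik)^{1/2}\frac{\psi^+}{\delta E},\qquad F(-s)=(-ik)^{1/2}\,\delta E\,\eta_\bullet.
\end{equation}
For $\zeta\in Z_j$ and $\Re s>0$,
\begin{equation}\label{F2}
F(s)=k^{1/2}e^{-i\theta-\pi i/4}\frac{X_j^+}{\delta_j},\qquad F(-s)=k^{1/2}e^{i\theta+\pi i/4}\frac{\delta_jX_j^-}{D_j}.
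\end{equation}
These functions are holomorphic, since $P^*(z)\neq0$ in $\Omega_+$ and $P(z)\ne0$ in $\Omega_-$ for large $x$. By \eqref{asy} and \eqref{eta}, $F=c+O(1/s)$ at infinity for each fixed $x$. For $c=1$, \eqref{thetainf} gives
\begin{equation}\label{FH}
F_1:=\lim_{s\to+\infty}s(F-1)=\frac{2Ni}x\Big(H+\frac{x^3}{24N^2}\Big)+2i\sum_j\hat\nu_js_j.
\end{equation}

We call a function $e$ on $\Sigma$ \emph{negligible} if
\[
|e(s)|\le Cx^{-2}(1+|s|)^{-2}\sum_\pm\big(|F_\pm(s)|+|F_\pm(-s)|\big),
\]
where $F_\pm$ are the boundary values of $F$. We claim that the jump of $F$ is negligible away from the squares.

The first column of $M_{j+1}\cdots M_g$ is $(1+O(z),O(z^{j+1}))^T$ as $z\to0$. Together with \eqref{psij}, this gives
\begin{equation}\label{match}
\begin{aligned}
\Gamma_R^{-1/2}\psi^+&=(1+O(z))X_j^++O(z^{-j})X_j^-,\\
-i\Gamma_R^{1/2}D_j\eta_+&=O(z^{j+1})X_j^++(1+O(z))X_j^-.
\end{aligned}
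\end{equation}
On $\partial Z_j\cap\partial\Omega_+$, the cross terms contribute $O(z^{-j}e^{-2i\theta})$ and $O(z^{j+1}e^{2i\theta})$ to the jump. They are exponentially small by Lemma \ref{lemsign}; for $j=g$ the second is absent. Stirling's formula contributes $O(1/\lambda)$.

On $\partial\Omega_0\cap\partial\Omega_+$ we have $\eta_+-\eta_0=O(1)\psi^+/\Gamma_R$, by \eqref{match} with $j=0$. There $E^2/\Gamma_R=O(e^{2i\theta})$, so Lemma \ref{lemsign} applies again. This proves the claim.

For the top side of $B_j$ with $j\ge1$, use the first line of \eqref{match} with index $j-1$ and the second with index $j$. Then eliminate $X_{j-1}^-$ and $X_j^+$ by means of $M_j$. The result is
\begin{equation}\label{top}
\begin{aligned}
\Gamma_R^{-1/2}\psi^+&=(1+O(z))X_{j-1}^++O(z^{1-j})X_j^-,\\
-i\Gamma_R^{1/2}D_j\eta_+&=O(z^{j+1})X_{j-1}^++(1+O(z))X_j^-.
\end{aligned}
\end{equation}
So on that side, up to negligible terms, $F$ is given by \eqref{F2} with the pair $(X_{j-1}^+,X_j^-)$. In the same way, the pair for the top side of $B_0$ is $(X_0^++X_0^-,X_0^-)$.

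\subsection{Local parametrix at the turning point}

In $B_0$, the variable $\xi=(-3\theta/2)^{2/3}$ is conformal, and it has size $x^{4/3}$ on the boundary. Let $\mathfrak a^\pm$ be the Airy functions of Appendix \ref{AP}. There are unique holomorphic functions $h_1,h_2$ of $\zeta$ with $X_0^\pm=h_1\mathfrak a^\pm+h_2\,d\mathfrak a^\pm/d\xi$. Define
\[
F(s)=\big(k/\xi^{1/2}\big)^{1/2}\,\frac{h_1-i\xi^{1/2}h_2}{\delta_0(s)},
\]
where $\xi^{1/2}$ is odd in $s$. This function is holomorphic at $s=0$. On each side of $B_0$, the outer $F$ is built from combinations of $X_0^\pm$ whose Airy counterparts have the standard asymptotics on that side. Since $\delta_0(s)\delta_0(-s)=D_0$, the jump is $O(\xi^{-3/2})=O(x^{-2})$ relative to $F(\pm s)$. It is therefore negligible.

\subsection{Local parametrices at the stationary points}

In $B_j$ with $j\ge1$, define a conformal variable $t$ by
\[
\theta+\pi j\lambda=\frac{s_jx^2}{4N}-\frac{t^2}4,\qquad t\sim\frac{\sqrt{c_j}\,x}{2s_j}(s-s_j).
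\]
The function $h=\delta(s)\,t^{-i\hat\nu_j}e^{is_jx^2/(4N)+\pi i/4}$ extends holomorphically to $s_j$. For $\Lambda=h^2/D_j$ we find
\begin{equation}\label{Lambda}
\Lambda(s_j)=i\,e^{is_jx^2/(2N)}(c_jx^2)^{-i\hat\nu_j}\prod_{l\ne j}K_{jl}^{2i\hat\nu_l}.
\end{equation}
Take $u^\pm,v^\pm,\beta_\pm$ from Appendix \ref{PC} with $a=a_j$ and $\nu=\hat\nu_j$. Define $F(s)$ and $F(-s)$, for $s$ near $s_j$, by the two equations
\[
k^{1/2}z^{\pm j/2}X_j^\pm=hF(s)\,u_1^\pm(t)+D_jh^{-1}F(-s)\,u_2^\pm(t).
\]
By \eqref{M}, the same equations hold with $X_{j-1}^\pm$ and $v^\pm$ in place of $X_j^\pm$ and $u^\pm$.

On the right, top, left and bottom sides of $B_j$, the outer function thus involves the pairs $(u^+,u^-)$, $(v^+,u^-)$, $(v^+,v^-)$ and $(u^+,v^-)$. Each pair has the asymptotics \eqref{PCasy} on its side. On the left side, the two branches of $t^{-i\hat\nu_j}$ account for $D_{j-1}=\rho_jD_j$. Since $\Lambda^{\pm1}/t=O(1)$, we obtain, up to negligible terms,
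\[
F_{\rm out}(s)-F_{\rm in}(s)=\frac{\beta_+}{\Lambda t}F_{\rm in}(-s),\qquad
F_{\rm out}(-s)-F_{\rm in}(-s)=\frac{\beta_-\Lambda}tF_{\rm in}(s).
\]

If $j\notin J$, both coefficients are $O(1/x)$. If $j\in J$, then $\Lambda$ has order $1/x$, so the first coefficient has order $1$ and the second term is negligible. Call the points $s_j$ with $j\in J$ \emph{strong}, and the points $\pm s_j$ with $j\notin J$ \emph{weak}. Around each such point $p$, the jump is
\begin{equation}\label{jump}
F_{\rm out}(s)-F_{\rm in}(s)=\frac{2p\,\sigma_p(s)}{s-p}F_{\rm in}(-s)+\text{negligible},
\end{equation}
with $\sigma_p(s)$ holomorphic. Write $\sigma_p=\sigma_p(p)$. From \eqref{Lambda}, \eqref{beta} and \eqref{phase},
\begin{equation}\label{sigma}
\sigma_{s_j}=e^{-i\vartheta_j}\prod_{l\in J,\ l\ne j}K_{jl}^{-1}\quad(j\in J),\qquad
\sigma_{\pm s_j}=b_je^{\mp i\vartheta_j}\prod_{l\in J}K_{jl}^{\mp1}\quad(j\notin J).
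\end{equation}

\subsection{Final transformation}

\begin{lem}\label{lemH}
Fix $\kappa>0$. For all large $x$ with $|T_0|\ge\kappa$, the homogeneous problem has only the zero solution, and
\begin{equation}\label{Hasy}
H=-\frac{x^3}{24N^2}+\frac xN\sum_{j=1}^gs_j\Big(\frac{\partial\ln T_0}{\partial\vartheta_j}-\nu_j\Big)+O\left(\frac1x\right).
\end{equation}
\end{lem}

\begin{proof}
Let $G=F+2p\,\sigma_p(s)F(-s)/(s-p)$ in the neighborhood of each strong or weak point $p$, and let $G=F$ elsewhere. Then $G$ has a negligible jump $e$, and simple poles with residues $g_p=2p\sigma_pF(-p)$. Hence
\begin{equation}\label{G}
G(s)=c+\sum_p\frac{g_p}{s-p}+\frac1{2\pi i}\int_\Sigma\frac{e(s')\,ds'}{s'-s}.
\end{equation}
Let $\mathfrak n=|c|+\sum_\pm\|F_\pm-c\|_{L^2(\Sigma)}$, which is finite. Then $\|e\|_{L^1}+\|e\|_{L^2}\le Cx^{-2}\mathfrak n$.

The contour $\Sigma$ is a fixed finite union of Lipschitz arcs, so its Cauchy operator is bounded on $L^2$. If $p$ is strong, then $F=G$ near $-p$. If $p$ is weak, then $\sigma_p(s)=O(1/x)$. So \eqref{G} gives $\mathfrak n\le C(|c|+\sum|g_p|)$ for large $x$. Evaluating $F$ at $-p$, we obtain
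\begin{equation}\label{lin}
g_p=2p\sigma_p\Big(c-{\sum_{p'}}'\frac{g_{p'}}{p+p'}\Big)+O(x^{-2}\mathfrak n),
\end{equation}
where the prime omits the terms in which $p$ and $p'$ are both weak. Put
\[
\tau=\sum_I\ \prod_{p\in I}\sigma_p\prod_{\{p,p'\}\subset I}\Big(\frac{p-p'}{p+p'}\Big)^2,
\]
where $I$ runs over the sets of strong and weak points containing at most one weak point.

To compare $\tau$ with \eqref{T}, define $n$ from $I$. For $j\in J$, let $n_j=-\frac12$ if $s_j\in I$ and $n_j=\frac12$ otherwise. For $j\notin J$, let $n_j=\mp1$ if $\pm s_j\in I$ and $n_j=0$ otherwise. Then \eqref{sigma} gives
\begin{equation}\label{tauT}
\tau=T_0\prod_{j\in J}e^{-i\vartheta_j/2}\prod_{j<l,\ j,l\in J}K_{jl}^{-1/2}.
\end{equation}
By Cauchy's determinant formula, the system \eqref{lin} has determinant $\tau+O(1/x)$. So its inverse is bounded, and $\mathfrak n\le C(|c|+x^{-2}\mathfrak n)$. For $c=0$ this forces $F=0$. Thus the problem with $c=1$ is solvable, and for it $\mathfrak n\le C$. Then \eqref{G} gives $F_1=\sum g_p+O(x^{-2})$.

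Suppose for the moment that at most one weak $\sigma_p$ is nonzero. Let $\mathbf v=(2p\sigma_p)$ and $\mathbf M=(2p\sigma_p/(p+p'))$, indexed by the points with $\sigma_p\neq0$. Let $\mathbf p=\operatorname{diag}(p)$ and $\mathcal D=\sum2p\sigma_p\,\partial/\partial\sigma_p$. Then $\tau=\det(I+\mathbf M)$ and $\mathbf p\mathbf M+\mathbf M\mathbf p=\mathbf v\mathbf 1^T$, so
\[
\mathcal D\ln\tau=\operatorname{tr}\big((I+\mathbf M)^{-1}\,2\mathbf p\mathbf M\big)=\mathbf 1^T(I+\mathbf M)^{-1}\mathbf v.
\]
The right side is $\sum g_p$ for the system \eqref{lin} without its error term. In general the two sides therefore agree to first order in the weak $\sigma_p$, that is, up to $O(x^{-2})$.

By \eqref{sigma}, $\mathcal D$ acts as $2i\sum s_j\partial/\partial\vartheta_j$. Hence \eqref{tauT} gives
\[
F_1=2i\sum_js_j\frac{\partial\ln T_0}{\partial\vartheta_j}+\sum_{j\in J}s_j+O(x^{-2}).
\]
Substitution in \eqref{FH} proves \eqref{Hasy}.
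\end{proof}

\section{Proof of the main results}\label{proofs}

We first record a local limit. Let $x_n\to\infty$, and pass to a subsequence along which all $\vartheta_j(x_n)$ converge modulo $4\pi$. Then
\begin{equation}\label{limit}
T_m(x_n+t/x_n)\to T_m^\infty(t)
\end{equation}
locally uniformly in $t$. The limit is an exponential sum with the real frequencies $\frac1N\sum_{j\in J}n_js_j$. Its largest frequency comes from a single term, so $T_m^\infty\not\equiv0$. In particular, Lemma \ref{lemH} applies to some arbitrarily large $x$.

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

By \eqref{shift}, the shift by $m$ adds $2m\gamma_j$ to $\vartheta_j$. So \eqref{Hasy} holds for $H_m$ with $T_m$ in place of $T_0$, and \eqref{wH} gives \eqref{main}. If $J=\emptyset$, then $T_m=1+2\sum b_j\cos(\vartheta_j+2m\gamma_j)$, and \eqref{osc} follows. The statement on $Q$ follows by reflection. This proves Theorem \ref{thm2}.

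Section \ref{RHP} proves the first three sentences of Theorem \ref{thm1} and the uniqueness of $Q$. An admissible $P$ determines the RH problem for every shift. It therefore determines all $H_m$, and hence $f$.

For existence, let $P$ be admissible and define the shifted data by \eqref{shift}. By Lemma \ref{lemH} and the Fredholm theorem, each shifted problem has a solution meromorphic in $x$. Let $u_m=-2H_m'+m/N$. Applying $\partial^2+\lambda-u_m$ to this solution gives a solution of the homogeneous problem. So all its components solve $-y''+u_my=\lambda y$.

Consider the linear map that sends $\psi_1^\pm$ to $\pm\psi_0^\pm$. By \eqref{S}, it sends $\phi_1^\pm$ to $\mp i(\lambda-\lambda_0)\phi_0^\pm$. Hence it sends the function $\eta_0$ of the shifted problem to $\lambda-\lambda_0$ times the original $\eta_0$. The pairs $(\psi^+,\eta_0)$ are entire with Wronskian $2$. So the matrix of this map on $(y,y')^T$ is entire in $\lambda$, with determinant $\lambda-\lambda_0$.

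By \eqref{asy}, the first row of this matrix tends to $(w_0,-1)$ at infinity, where $w_0$ is defined by \eqref{wH}. By Liouville's theorem the map is $-\partial+w_0$. An intertwining operator of this form with determinant $\lambda-\lambda_0$ forces
\[
u_0=w_0^2-w_0'+\lambda_0,\qquad u_1=w_0^2+w_0'+\lambda_0.
\]
The same holds for all $m$, which is \eqref{chain}. Also $\sum w_m=x/2$ by \eqref{wH}. The solution is real by the conjugation symmetry of the RH problem. By \eqref{darboux} and Lemma \ref{lemcan}, its polynomial is $P$.

Finally, choose a nonzero real polynomial in the coefficients of $P$ that vanishes whenever $P$ is not admissible. It is a real analytic function of the initial data at $x_0$. By the existence statement it is not identically zero, if $x_0$ lies outside a discrete set. The local flow removes this restriction on $x_0$. So $P$, and likewise $Q$, is admissible almost everywhere. \qed

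\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}}

If $J=\emptyset$, then $T_m\to1$, and Lemma \ref{lemH} excludes large positive poles.

Let $J\ne\emptyset$ and take a sequence as in \eqref{limit}. By \eqref{Hasy}, on real intervals free of zeros of the functions $T_m^\infty$,
\[
\frac{w_m(x_n+t/x_n)}{x_n}\to w_m^\infty(t)=\frac1{2N}+\frac d{dt}\ln\frac{T_m^\infty}{T_{m+1}^\infty}.
\]
The rescaled functions solve \eqref{chain} with parameters $\alpha_m/x_n^2$. So $w^\infty$ solves \eqref{chain} with zero parameters. By continuous dependence on initial data, the convergence extends along every complex path that avoids the poles of $w^\infty$.

\emph{The limit has a real pole.} Suppose not. Each function
\[
f_m^\infty=\frac1N+\frac d{dt}\ln\frac{T_m^\infty}{T_{m+2}^\infty}
\]
satisfies $(f_m^\infty)'=f_m^\infty(w^\infty_{m+1}-w^\infty_m)$, so it keeps its sign on $\mathbb R$. If $f_m^\infty\le0$, then $T_m^\infty=O(e^{-t/N})$ as $t\to+\infty$. This is impossible for a nonzero exponential sum with real frequencies. Hence all $f_m^\infty>0$.

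Their sum is $1$. Their product is constant, and letting $t\to i\infty$ shows that it equals $N^{-N}$. By the inequality of arithmetic and geometric means, $f_m^\infty\equiv1/N$. So $T_m^\infty/T_{m+2}^\infty$ is constant. However, replacing $m$ by $m+2$ multiplies the ratio of the two terms of largest frequency by $e^{4i\gamma_j}\ne1$, where $j=\min J$. This is a contradiction.

\emph{The pole persists.} At a real pole $t_0$, the residues $r_m$ of $w_m^\infty$ are integers, not all zero. By \eqref{chain},
\[
(r_m+r_{m+1})(r_{m+1}-r_m+1)=0.
\]
If all $r_m$ were even, then $r_{m+1}=-r_m$ for all $m$, and all would vanish because $N$ is odd. So some $r_m$ is odd. For large $n$, the residues of the rescaled $w_m$ in a small disc about $t_0$ add up to $r_m$. They are integers, and the nonreal poles come in conjugate pairs with equal residues. Hence one of these poles is real.

Every sequence $x_n\to\infty$ thus has a subsequence with poles at distance $O(1/x_n)$. Corollary \ref{cor1} follows.

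For $N=3$ we have $s_1=c_1=\sqrt3$, and $T_m=2\cos(\vartheta_1/2+\pi m/3)$ when $J=\{1\}$. This gives the formulas of Corollary \ref{cor2}. Since $z_0z_1z_2=-1$, equation \eqref{conn} reads
\[
p_++p_-+z_0z_1z_2\,\bar p_+\bar p_-=z_0+z_1+z_2.
\]
This is the classical equation for isogonal conjugates \cite{MM}. Let $t_m$ be the normalized barycentric coordinates of $p_+$, and let $l_m$ be the side lengths. Then $p_-$ has coordinates proportional to $l_m^2/t_m$, and
\[
1-|p_+|^2=l_0^2t_1t_2+l_1^2t_2t_0+l_2^2t_0t_1.
\]
Applying the last formula to $p_-$ gives
\begin{equation}\label{power}
1-|p_-|^2=\frac{(l_0l_1l_2)^2\,t_0t_1t_2}{(1-|p_+|^2)^2},
\end{equation}
which completes the proof. \qed

\subsection{Proof of Theorem \ref{thm3}}

The condition on $PQ$ is necessary by Corollary \ref{cor1}. Suppose that it holds. It is invariant under shifts, so it suffices to show that the homogeneous problem has only the zero solution for every real $x$.

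Otherwise there is a nonzero solution with $\psi^\pm$ real on the real axis. Its expansion at infinity is not identically zero. Indeed, if it were, multiplication by powers of $\lambda$ would give infinitely many independent solutions. So $\Xi=\Gamma_L\psi^+\psi^-$ is not identically zero.

We have $\Xi=O(|\lambda|^{-3/2})$ on large circles that keep a fixed distance from the points $\lambda_m+n$. On the left this follows from \eqref{asy}. On the right, \eqref{S} and \eqref{Gamma} give
\[
\Xi=\frac{i\Gamma_R}{\Pi}\,(P^*\phi^+-iz^{1/2}P\phi^-)(Q^*\phi^--iz^{1/2}Q\phi^+),
\]
and $|z^{1/2}e^{\pm2ix\sqrt\lambda}|\le1$ for large $\lambda$ in the first quadrant. The fourth quadrant is symmetric.

Since $\lambda_0<\dots<\lambda_{N-1}<\lambda_0+1$, the poles of $\Gamma_L$ at $\lambda_m+n$, $n\ge0$, are simple, and $\Gamma_R>0$ there. Let $B=zPQ/(P^*Q^*)$, which is a finite Blaschke product. At these points $B=-1$ and $z\Pi'=-P^*Q^*|B'|$. By \eqref{eta} and \eqref{Gamma},
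\[
\operatorname{Res}\Xi=-\frac{z^{g+1}Q\,(\psi^+)^2}{2\pi P^*\,z\Pi'\,\Gamma_R}=-\frac{(\psi^+)^2}{2\pi|P|^2|B'|\,\Gamma_R}\le0.
\]
The residues add up to zero, so they all vanish. Then $\Xi\equiv0$ by Liouville's theorem, a contradiction. Hence there are no real poles.

Let $\mathcal U$ be the open set of initial data at $x_0$ for which all zeros of $PQ$ lie in the disc. By Theorem \ref{thm1}, it differs from the pole-free set by a null set. The map $a=(a_j):\mathcal U\to\mathcal P$ is a continuous bijection, hence a homeomorphism. The flow of \eqref{NY} is divergence free, so it preserves $df_1\cdots df_{2g}$.

Put $Y_j=\sqrt{\nu_j}e^{i\vartheta_j}$. The sum in \eqref{osc} is a real linear isomorphism from $Y\in\mathbb C^g$ onto the hyperplane $\sum f_m=0$. The squared Euclidean norm of the image is $4\sum|Y_j|^2\sin2\gamma_j$. Since $\prod2\sin2\gamma_j=\sqrt N$, this isomorphism carries $\prod d\nu_j\,d\vartheta_j$ to $df_1\cdots df_{2g}$. For fixed $x$, \eqref{phase} gives
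\[
\prod d\nu_j\,d\vartheta_j=\prod d\nu_j\,d\arg a_j=\pi^{-g}\prod\frac{d^2a_j}{1-|a_j|^2}=:d\omega.
\]

Define $a^{(x)}$ on $\mathcal U$ by requiring \eqref{osc} to hold exactly at the point $x$. This map is continuous and injective, and it takes Lebesgue measure to $\omega$. By Theorem \ref{thm2}, $a^{(x)}-a=O(x^{-1}\ln x)$ locally uniformly on $\mathcal U$.

For compact $K\subset\mathcal U$, every neighborhood of $a(K)$ eventually contains $a^{(x)}(K)$. So $\omega(a(K))\ge|K|$. Conversely, by the stability of the topological degree, every compact subset of $\mathcal P$ eventually lies in $a^{(x)}(\mathcal U)$. So $\omega(\mathcal P)\le|\mathcal U|$. This proves \eqref{vol}.

For $N=3$, a point with exactly two negative barycentric coordinates lies outside the circumcircle. So \eqref{power} shows that both $p_\pm$ lie in the disc exactly when $p_+$ lies in the open triangle $\Delta$. The angles of $\Delta$ are $\pi\alpha_m$, and
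\[
\int_\Delta\frac{d^2p}{1-|p|^2}=2\int_\Delta d^2p\int_{\sqrt{1-|p|^2}}^\infty\frac{dh}{h^3}.
\]
This is twice the volume of the ideal hyperbolic tetrahedron with vertices $z_0,z_1,z_2,\infty$. That volume equals $\sum\mathrm L(\pi\alpha_m)$ by \cite{Mi}, which gives \eqref{Lob}. \qed

\appendix
\section{Local parametrix models}

\subsection{Airy parametrix}\label{AP}
Let $\mathfrak a^\pm(\xi)=2\sqrt\pi\,e^{\pm\pi i/3}\mathrm{Ai}(e^{\pm\pi i/3}\xi)$. Their Wronskian is a nonzero constant, and $\mathfrak a^++\mathfrak a^-=2\sqrt\pi\,\mathrm{Ai}(-\xi)$. With $\theta=-\frac23\xi^{3/2}$, we have from \cite[Chapter 9]{NIST}
\[
\mathfrak a^\pm=\xi^{-1/4}e^{\pm i(\theta+\pi/4)}\big(1+O(\xi^{-3/2})\big),\qquad|\arg\xi\pm\pi/3|<\pi.
\]
The sum $\mathfrak a^++\mathfrak a^-$ has the expansion with the upper sign for $0<\arg\xi<2\pi$. These expansions may be differentiated.

\subsection{Parabolic cylinder parametrix}\label{PC}
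Let $e^{-2\pi\nu}=1-|a|^2$, where $\nu$ may be complex. Put
\[
\beta_+=\frac{e^{-\pi i/4}\,\bar a\,e^{\pi\nu/2}\,\Gamma(1-i\nu)}{\sqrt{2\pi}},\qquad
\beta_-=\frac{e^{\pi i/4}\,a\,e^{\pi\nu/2}\,\Gamma(1+i\nu)}{\sqrt{2\pi}}.
\]
With $\mathsf D_p$ the parabolic cylinder function, define the entire row vectors
\begin{align*}
u^+&=e^{\pi\nu/4}\big(\mathsf D_{i\nu}(e^{\pi i/4}t),\ e^{\pi i/4}\beta_+\mathsf D_{i\nu-1}(e^{\pi i/4}t)\big),& v^+&=u^+-\bar au^-,\\
u^-&=e^{\pi\nu/4}\big(e^{-\pi i/4}\beta_-\mathsf D_{-i\nu-1}(e^{-\pi i/4}t),\ \mathsf D_{-i\nu}(e^{-\pi i/4}t)\big),& v^-&=u^--au^+.
\end{align*}
The identities \cite[Chapter 12]{NIST}
\[
\mathsf D_p(w)=e^{\pm\pi ip}\mathsf D_p(-w)+\frac{\sqrt{2\pi}}{\Gamma(-p)}e^{\pm\pi i(p+1)/2}\mathsf D_{-p-1}(\mp iw)
\]
show that $v^\pm(t)=e^{-\pi\nu}u^\pm(-t)\operatorname{diag}(\pm1,\mp1)$. Now use $\mathsf D_p(w)=w^pe^{-w^2/4}(1+O(w^{-2}))$, valid for $|\arg w|<3\pi/4$. With relative error $O(t^{-2})$ in each entry,
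\begin{equation}\label{PCasy}
u^+,\ v^+\sim t^{i\nu}e^{-it^2/4}\,(1,\ \beta_+/t),\qquad u^-,\ v^-\sim t^{-i\nu}e^{it^2/4}\,(\beta_-/t,\ 1).
\end{equation}
The expansion of $u^\pm$ holds for $-\pi<\pm\arg t<\pi/2$, and that of $v^\pm$ for $0<\pm\arg t<3\pi/2$. By Liouville's theorem, the matrix with rows $u^+,u^-$ has determinant $1$.

Finally, the formulas for $|\Gamma(1+i\nu_j)|$ and $|\Gamma(\frac12+i\nu_j)|$ give, for $a=a_j$ and $\nu=\hat\nu_j$,
\begin{equation}\label{beta}
\begin{aligned}
\beta_\pm&=\sqrt{\nu_j}\,e^{\mp i(\arg a_j+\arg\Gamma(1+i\nu_j)+\pi/4)},&&j\notin J,\\
\beta_+&=-i\,e^{-i(\arg a_j+\arg\Gamma(\frac12+i\nu_j))},&&j\in J.
\end{aligned}
\end{equation}

\end{document}
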